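\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Om{\Omega}

\begin{document}
\title[Many maxima in almost convex domains]{Many maxima of the torsion function in almost convex planar domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gladiali and Grossi proved that the solution of
\[
\begin{cases}
-\Delta u=1&\text{ in }\Om\\
u=0&\text{ on }\partial\Om
\end{cases}
\]
can have arbitrarily many maximum points in a starshaped planar domain whose boundary curvature has only two zeros and an arbitrarily small negative part. We give a short proof of their full theorem. Our domains are horizontal dilations of one explicit domain. The zeros of the curvature are counted by a monotonicity argument in one variable, and the maxima come from the comparison principle.
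\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^2$ be a smooth bounded domain and let $u$ be a positive solution of
\begin{equation}\label{eq:f}
\begin{cases}
-\Delta u=f(u)&\text{ in }\Om\\
u=0&\text{ on }\partial\Om.
\end{cases}
\end{equation}
It is an old question which shapes of $\Om$ force $u$ to have a single critical point. Convexity is enough for the torsion problem
\begin{equation}\label{eq:torsion}
\begin{cases}
-\Delta u=1&\text{ in }\Om\\
u=0&\text{ on }\partial\Om,
\end{cases}
\end{equation}
by Makar-Limanov \cite{ml}, and for the first eigenfunction, by Brascamp and Lieb \cite{bl}. Gidas, Ni and Nirenberg \cite{gnn} allow any locally Lipschitz $f$, provided that $\Om$ is symmetric and convex in both coordinate directions. Without symmetry one has the following result, where \emph{semi-stable} means that the first Dirichlet eigenvalue of $-\Delta-f'(u)$ is nonnegative.

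\begin{theorem*}[\bf Cabr\'e, Chanillo \cite{cc}]
If $f$ is smooth and nonnegative and the curvature of $\partial\Om$ is everywhere positive, then a semi-stable positive solution of \eqref{eq:f} has exactly one critical point.
\end{theorem*}

See \cite{dgm} for the case where the curvature is allowed to vanish. Gladiali and Grossi \cite{gg} showed that a single arc of slightly negative curvature already destroys every bound on the number of critical points, even for \eqref{eq:torsion}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{gg}}]\label{main}
Let $k\ge2$ be an integer. There are smooth bounded domains $\Om_\e\subset\R^2$ such that, if $u_\e$ is the solution of \eqref{eq:torsion} in $\Om_\e$ and $\kappa_\e$ is the curvature of $\partial\Om_\e$, the following hold for all small $\e>0$.
\begin{itemize}
\item[$(P0)$] $\Om_\e$ contains the origin and is starshaped with respect to it.
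\item[$(P1)$] The set $\{u_\e>\frac12\}$ has at least $k$ connected components, and $u_\e$ has at least $k$ local maximum points.
\item[$(P2)$] $\Om_\e\cap Q\to S\cap Q$ as $\e\to0$ for every compact $Q\subset\R^2$, where $S=\R\times(-1,1)$.
\item[$(P3)$] $\kappa_\e$ changes sign and has exactly two zeros, and $\min\kappa_\e\to0$ as $\e\to0$.
\end{itemize}
\end{theorem}

The convergence in $(P2)$ holds in the following strong sense: over any bounded interval of the $x$-axis, $\Om_\e$ is the region between the graphs of two functions which tend to $-1$ and $1$ uniformly, together with all their derivatives.

In \cite{gg} the solution is the polynomial
\[
\tfrac12-\tfrac12y^2+\e(y^3-3x^2y)-\e^{3/2}\operatorname{Re}\prod_{j=1}^{2k}(x+iy-x_j),
\]
and the domain is a component of its positivity set. The equation then holds automatically, but the boundary is known only implicitly. One has to trap it in a long rectangle, and the zeros of its curvature are found through asymptotic expansions in several regimes. De Regibus and Grossi \cite{dg} extended this method to other nonlinearities and to higher dimensions, without $(P3)$. More recent examples with several maxima are the thin winding tubes of Edwards, Lundberg and Ramachandran \cite{elr} and the starshaped slotted discs of Liang, Luo and Wang \cite{llw}. They answer different questions and do not give $(P3)$.

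Let us describe our construction. We prescribe the domain instead of the solution. We fix a domain
\[
D=\{(x,y):x\in I,\ |y+ax^2|<r(x)\},
\]
which is bent along a parabola and whose half-width $r$ oscillates slightly, and we let $\Om_\e$ be its horizontal dilation by the factor $1/\e$. A dilation changes neither starshapedness nor the sign of the curvature, so these properties require no asymptotic analysis in $\e$. On the other hand, the comparison principle shows that $u_\e$ agrees, up to a factor $1+O(\e^2)$, with the solution of the one-dimensional torsion problem on each vertical section. Hence $u_\e$ inherits the oscillations of the width.

Several ingredients come from \cite{gg}: a polynomial with $2k$ real roots to create the maxima, a bending term to reduce the number of inflection points, the radial derivative to test starshapedness, and vertical segments to separate the maxima. The one-dimensional approximation of the torsion function of a thin domain is well known; see Borisov and Freitas \cite{bf} and Beck \cite{b}. It is used in \cite{hlwx} to place the maximum in a convex domain by varying the width. What we add is the reduction of Theorem \ref{main} to one fixed domain, and a choice of that domain for which each property is checked in a few lines. Unlike in \cite{gg}, our $u_\e$ has no closed formula and its maxima drift apart as $\e\to0$; neither feature enters the statement.

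From elliptic theory we use only two textbook facts about a smooth bounded domain $\Om$ (see \cite[Chapters 3 and 6]{gt}). Problem \eqref{eq:torsion} has a unique solution, which is positive in $\Om$ and smooth up to the boundary. And if $v,w\in C^2(\Om)\cap C(\overline\Om)$ vanish on $\partial\Om$ and $-\Delta v\le-\Delta w$, then $v\le w$.

The same argument gives the second theorem of \cite{gg}, on the problem
\begin{equation}\label{eq:lambda}
\begin{cases}
-\Delta u=\lambda f(u),\quad 0<u\le C&\text{ in }\Om_\e\\
u=0&\text{ on }\partial\Om_\e.
\end{cases}
\end{equation}
There the threshold for $\lambda$ depends on $\e$, while here it does not.

\begin{theorem}\label{second}
Let $f\in C^1([0,\infty))$ with $f(0)>0$, let $C>0$, and let $\Om_\e$ be the domains constructed below for Theorem \ref{main}. There is $\bar\lambda=\bar\lambda(k,f,C)>0$ such that, for all small $\e$ and all $\lambda\in(0,\bar\lambda)$, every classical solution $u$ of \eqref{eq:lambda} is semi-stable and $u/(\lambda f(0))$ satisfies $(P1)$.
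\end{theorem}

\section{The polynomial $W(x,y)$}
Fix $k\ge2$ and put
\[
P(x)=x(x-1)\cdots(x-2k+1),\qquad J=[0,2k-1].
\]
By Rolle's theorem, each of the polynomials $P$, $(P')^2$, $P''$ is a positive constant times the product of a positive even number of factors $x-\xi$ with $\xi\in J$. So all three are positive outside $J$, and they increase strictly to $+\infty$ as $x$ moves away from $J$ on either side.

Let $a\in(0,1)$ be so small that $a^2P<1$ on $J$. Then $I=\{a^2P<1\}$ is a bounded open interval containing $J$. On $I$ we define
\[
r=\sqrt{1-a^2P},\qquad q=-r''=\frac{a^2P''}{2r}+\frac{a^4(P')^2}{4r^3}.
\]
When $x$ moves from $J$ to an endpoint of $I$, both numerators in $q$ are positive and increasing, while $r$ decreases to $0$. Therefore
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{on each of the two components of $I\setminus J$, the function $q$ is positive}\\
\text{and increases strictly to $+\infty$ as $x$ moves away from $J$.}
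\end{gathered}
\end{equation}
We now fix $a$, once and for all, so small that in addition
\begin{align}
|q|&<2a\quad\text{on }J,\label{eq:a1}\\
a^2(P-xP'+x^4)&<1\quad\ \,\text{on }\R.\label{eq:a2}
\end{align}
The first condition can be met because $q=O(a^2)$ uniformly on $J$ as $a\to0$. The second can be met because $P-xP'+x^4$ is bounded above: its leading term is $-2x^4$ if $k=2$ and $(1-2k)x^{2k}$ if $k\ge3$.

Finally we set
\[
\boxed{W(x,y)=1-a^2P(x)-(y+ax^2)^2}
\]
and, for $\e>0$,
\[
D=\{W>0\},\qquad w_\e(x,y)=\tfrac12W(\e x,y),\qquad \Om_\e=\{w_\e>0\}.
\]
Solving for $y$ gives
\begin{equation}\label{eq:graphs}
\Om_\e=\{(x,y):\e x\in I,\ g_-(\e x)<y<g_+(\e x)\},\qquad g_\pm(x)=-ax^2\pm r(x).
\end{equation}
In particular $\Om_\e$ and $D=\Om_1$ are bounded.

\section{Proof of Theorem \ref{main}}
We treat in turn the shape of $\Om_\e$, the superlevel set of $u_\e$ and the curvature.

\begin{lemma}\label{lem:star}
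For every $\e>0$, the set $\Om_\e$ is a smooth domain which satisfies $(P0)$.
\end{lemma}
\begin{proof}
With $t=y+ax^2$ we have $W_x=-a^2P'-4axt$ and $W_y=-2t$. Hence
\begin{align*}
xW_x+yW_y-W&=a^2(P-xP')-1-t^2-2ax^2t\\
&=a^2(P-xP'+x^4)-1-(t+ax^2)^2,
\end{align*}
which is negative by \eqref{eq:a2}. Replacing $x$ by $\e x$, we get
\[
z\cdot\nabla w_\e(z)<w_\e(z)\qquad\text{for all }z\in\R^2.
\]
Thus $\nabla w_\e\ne0$ wherever $w_\e=0$, so $\partial\Om_\e=\{w_\e=0\}$ is smooth. The same inequality says that $s\mapsto w_\e(sz)/s$ is decreasing for $s>0$. So if $z\in\Om_\e$ and $0<s\le1$, then $w_\e(sz)\ge sw_\e(z)>0$. Since also $w_\e(0)=\frac12$, the set $\Om_\e$ satisfies $(P0)$, and in particular it is connected.
\end{proof}

\begin{lemma}\label{lem:max}
For all small $\e$, the solution $u_\e$ of \eqref{eq:torsion} in $\Om_\e$ satisfies $(P1)$.
\end{lemma}
\begin{proof}
{\bf Step 1: comparison with $w_\e$.} The function $w_\e$ vanishes on $\partial\Om_\e$ and
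\[
-\Delta w_\e=1-\tfrac12\e^2W_{xx}(\e x,y).
\]
With $M=\frac12\max_{\overline D}|W_{xx}|$, the comparison principle gives
\begin{equation}\label{eq:comp}
(1-M\e^2)\,u_\e\le w_\e\le(1+M\e^2)\,u_\e\qquad\text{in }\Om_\e.
\end{equation}
Put $\delta=a^2/8$ and assume from now on that $M\e^2\le\delta$.

\smallskip
\noindent{\bf Step 2: separation of the maxima.} Let $m_j=j+\frac12$ for $j=0,\dots,2k-2$. From the factorization of $P$ we read that $P(m_j)\le-\frac14$ for even $j$ and $P(m_j)\ge\frac14$ for odd $j$. On the vertical line $L_j=\{x=m_j/\e\}$ the maximum of $2w_\e$ is $1-a^2P(m_j)$, and it is attained at $p_j=(m_j/\e,-am_j^2)\in\Om_\e$. So \eqref{eq:comp} yields
\begin{equation}\label{eq:sep}
\begin{aligned}
2u_\e&\ge\frac{1+2\delta}{1+\delta}>1&&\text{at $p_j$, for even $j$,}\\
2u_\e&\le\frac{1-2\delta}{1-\delta}<1&&\text{on $L_j\cap\Om_\e$, for odd $j$.}
\end{aligned}
\end{equation}
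The set $\{u_\e>\frac12\}$ therefore contains the $k$ points $p_0,p_2,\dots,p_{2k-2}$ and misses the lines $L_1,L_3,\dots,L_{2k-3}$ which separate them. Hence it has at least $k$ components. Each component is bounded and $u_\e=\frac12$ on its boundary, so each contains a local maximum point of $u_\e$.
\end{proof}

We orient the curvature so that it is positive for a disc.

\begin{lemma}\label{lem:curv}
For every $\e>0$, the curvature $\kappa_\e$ changes sign and has exactly two zeros. Moreover $-4a\e^2\le\min\kappa_\e<0$.
\end{lemma}
\begin{proof}
By \eqref{eq:graphs}, $\partial\Om_\e$ consists of the graphs $y=g_\pm(\e x)$, $\e x\in I$, and of the two points where they meet. At these two points $w=w_\e$ satisfies $w_y=0$, $w_{yy}=-1$ and, by the proof of Lemma \ref{lem:star}, $w_x\neq0$. So there
\[
\kappa_\e=-\frac{w_{xx}w_y^2-2w_{xy}w_xw_y+w_{yy}w_x^2}{|\nabla w|^3}=\frac1{|w_x|}>0.
\]
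On the graph $y=g_\pm(\e x)$ we have
\[
\kappa_\e=\frac{\mp\e^2g_\pm''(\e x)}{\big(1+\e^2g_\pm'(\e x)^2\big)^{3/2}}
=\frac{\e^2\big(q(\e x)\pm2a\big)}{\big(1+\e^2g_\pm'(\e x)^2\big)^{3/2}}.
\]
By \eqref{eq:mono} and \eqref{eq:a1}, $q>-2a$ on all of $I$. Thus $\kappa_\e>0$ on the upper graph and $\kappa_\e>-4a\e^2$ on the lower one. On the lower graph $\kappa_\e$ has the sign of $q-2a$. This function is negative on $J$ by \eqref{eq:a1}, and then by \eqref{eq:mono} it has exactly one zero on each side of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three lemmas show that $\Om_\e$ is a smooth bounded domain and give $(P0)$, $(P1)$ and $(P3)$. The functions $g_\pm$ are smooth near $0\in I$, and $g_\pm(0)=\pm1$ because $P(0)=0$. Hence $g_\pm(\e x)\to\pm1$ with all derivatives, uniformly on bounded intervals. By \eqref{eq:graphs} this is $(P2)$.
\end{proof}

\section{Other nonlinearities}
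The bounds in \eqref{eq:sep} are strict and do not depend on $\e$, so they survive a small change in the right-hand side of the equation.

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{eq:graphs}, all the domains $\Om_\e$ lie in one strip $\{|y|<b\}$. Let $K=\max_{[0,C]}(|f|+|f'|)$ and let $u$ solve \eqref{eq:lambda}. The function $\frac12\lambda K(b^2-y^2)-u$ is superharmonic in $\Om_\e$ and nonnegative on $\partial\Om_\e$, so $u\le\frac12\lambda Kb^2$ by the maximum principle. Consequently $v=u/(\lambda f(0))$ satisfies
\[
|\Delta v+1|=\frac{|f(u)-f(0)|}{f(0)}\le\eta:=\frac{\lambda K^2b^2}{2f(0)},
\]
and comparison gives $(1-\eta)u_\e\le v\le(1+\eta)u_\e$. By \eqref{eq:sep}, if $\eta$ is small in terms of $\delta$ alone, then $v(p_j)>\frac12$ for even $j$ and $v<\frac12$ on $L_j\cap\Om_\e$ for odd $j$. Property $(P1)$ for $v$ follows as in Lemma \ref{lem:max}.

If also $\lambda K\le\pi^2/(4b^2)$, the Poincar\'e inequality on $(-b,b)$ gives
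\[
\int_{\Om_\e}|\nabla\varphi|^2\ge\frac{\pi^2}{4b^2}\int_{\Om_\e}\varphi^2\ge\lambda\int_{\Om_\e}f'(u)\varphi^2
\qquad\text{for all }\varphi\in C_c^\infty(\Om_\e),
\]
so $u$ is semi-stable.
\end{proof}

\end{document}
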